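\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Positive Legendrian isotopies]{Positive Legendrian isotopies and Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Colin, Ferrand and Pushkar which forbid positive Legendrian loops through the zero section of $J^1(N)$, and positive loops or paths between fibers of $ST^*N$ when $N$ is covered by $\R^n$. The proof finds a single Hamiltonian orbit of non-negative action. It needs no existence theorem for generating families, no homology and no genericity argument.
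\end{abstract}

\maketitle

\section{Introduction and formulation of the results}

\subsection{}
A wave emitted from a point of Euclidean space never gathers again at a point. Colin, Ferrand and Pushkar \cite{CFP} showed that this remains true under any law of propagation, as long as the front keeps advancing and its Legendrian lift stays embedded. We explain here how to read this fact, and its analogue for one-jets, from the sign of an explicit finite sum. The rigidity comes from Brouwer's fixed point theorem.

\subsection{Positive isotopies}
All manifolds are smooth and without boundary. Let $V$ be a manifold with a contact form $\alpha$.

\begin{defi}
Let $\varphi_t\colon L\to V$, $t\in[0,1]$, be a smooth path of Legendrian embeddings of a closed manifold, and put $L_t=\varphi_t(L)$. The path is {\em positive} if $\alpha(\dot\varphi_t)>0$ everywhere, and {\em non-negative} if $\alpha(\dot\varphi_t)\ge0$ everywhere. It is a {\em loop} if $L_1=L_0$.
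\end{defi}

We write $\lambda=p\,dq$ for the Liouville form of any cotangent bundle. Two contact manifolds concern us. The first is $J^1(N)=T^*N\times\R$, with $\alpha=du-p\,dq$. Its zero section is denoted by $j^10$. The second is the bundle $ST^*N$ of unit covectors for some metric, with $\alpha$ the restriction of $\lambda$.

\subsection{Formulation of results}

\begin{thm}\label{thm1}
Let $N$ be a closed manifold. In the space of Legendrian embeddings in $J^1(N)$, the component of $j^10$ contains no positive loop.
\end{thm}

\begin{thm}\label{thm2}
Let $N$ be a connected manifold of dimension $n\ge2$ whose universal cover is $\R^n$ or, more generally, is not compact.

{\bf i).} No non-negative path joins two distinct fibers of $ST^*N$.

{\bf ii).} The component of a fiber contains no positive loop.
\end{thm}

These statements contain Theorems 1 and 2 of \cite{CFP}. The extension to non-negative paths and to all non-compact covers is due to Chernov and Nemirovski \cite{CN1,CN2}. The condition $n\ge2$, implicit in \cite{CFP}, is necessary: on the circle, the geodesic flow takes a fiber to the antipodal one.

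\medskip

Both theorems will follow from one statement of Hamiltonian mechanics. A {\em Hamiltonian} is a smooth function $H(t,q,p)$, $t\in[0,1]$, on an open subset of a cotangent bundle. Its {\em support} is the closure in that subset of the set of points where some $H_t$ is non-zero. An {\em orbit} is a solution $\gamma$ on $[0,1]$ of $\dot q=H_p$, $\dot p=-H_q$, that is, of $i_{\dot\gamma}d\lambda=-dH_t$. Its {\em action} is
$$
\A(\gamma)=\int_0^1H(t,\gamma(t))\,dt-\int_\gamma\lambda .
$$

\begin{thm}\label{thm3}
Let $M$ be any manifold, $a\in M$, and let $H\ge0$ be a compactly supported Hamiltonian on $T^*M$. Some orbit $\gamma$ starts on the zero section, ends in $T_a^*M$, and satisfies $\A(\gamma)\ge0$.
\end{thm}

\subsection{Relation to earlier work}
The proofs in \cite{CFP,CN1,CN2} have three stages. One produces generating families along the isotopy, by the theorems of Laudenbach--Sikorav \cite{LS} and Chekanov \cite{Che}. One selects critical values homologically, following Viterbo \cite{Vi}. One then proves that these values vary monotonically. Other approaches use sheaf quantization \cite{GKS} or Floer theory \cite{CCD}.

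Theorem~\ref{thm3} can itself be extracted from \cite{LS,Vi}, and we do not claim its statement as new. Our point is that it suffices for both theorems, and that it has a direct proof which skips all three stages. We discretize the action by Euler's method. The resulting function does not generate the flow exactly, but it contains $H$ itself. The hypothesis $H\ge0$ thus becomes a pointwise inequality between this function and a quadratic form, and no critical value has to be followed along a path.

Several devices are borrowed. The discrete action is an approximate form of Chaperon's broken geodesics \cite{Cha}. Lemma~\ref{saddle} is a case of Rabinowitz's saddle point theorem \cite{Ra}. The reduction to Euclidean space by an embedding is a trick of Chekanov (see \cite{Br}), and the passage from $J^1(N)$ to $T^*(N\times\R_+)$ also goes back to him \cite{Che}. The use of a function without critical points in Section~\ref{sec5}, and the passage from i) to ii) there, come from \cite{CN2}. We do not treat the further results of \cite{CFP} on intersection counts and quasifunctions.

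\subsection{Organization of the paper}
Theorem~\ref{thm3} is proved in Section~\ref{sec2}. Section~\ref{sec3} recalls how a Legendrian isotopy gives a Hamiltonian flow. Theorems~\ref{thm1} and~\ref{thm2} are deduced in Sections~\ref{sec4} and~\ref{sec5}.

\section{Proof of Theorem \ref{thm3}}\label{sec2}

\subsection{A saddle point}

\begin{lem}\label{saddle}
Let $F(x,y)=|x|^2-|y|^2+G(x,y)$ on $\R^d\times\R^d$, where $G\ge0$ is smooth, and $G$ and $\nabla G$ are bounded. Then $F$ has a critical point at which $F\ge0$.
\end{lem}

The field $-\nabla F=(-2x,2y)-\nabla G$ grows linearly, so it has a complete flow $\theta_s$. Fix $s>0$. By variation of constants, the second component of $\theta_s(0,y)$ equals $e^{2s}(y-R(y))$, where
$$
R(y)=\int_0^s e^{-2\sigma}\,\nabla_yG(\theta_\sigma(0,y))\,d\sigma .
$$
The map $R\colon\R^d\to\R^d$ is continuous and bounded, so it has a fixed point by Brouwer's theorem. Hence some trajectory goes in time $s$ from $\{x=0\}$, where $F\le\sup G$, to $\{y=0\}$, where $F\ge0$.

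Along this trajectory $F$ decreases at the rate $|\nabla F|^2$. So it contains a point $z_s$ with
$$
F(z_s)\ge0,\qquad |\nabla F(z_s)|^2\le \frac{\sup G}{s}.
$$
Since $|\nabla F(z)|\ge2|z|-\sup|\nabla G|$, the points $z_s$ stay bounded as $s\to\infty$. Any limit point is the required critical point. \qed

\subsection{The case $M=\R^m$}\label{euclid}
Fix an integer $k\ge1$ and put $t_j=j/k$, $q_k=a$, $p_{-1}=0$. Consider the following function of the $k$ points $z_j=(q_j,p_j)\in\R^{2m}$, $0\le j<k$:
$$
F=-\sum_{j=0}^{k-1}p_j\cdot(q_{j+1}-q_j)+\frac1k\sum_{j=0}^{k-1}H(t_j,z_j).
$$
In the affine coordinates $x_j,y_j$ defined by $y_j+x_j=p_j$ and $y_j-x_j=q_{j+1}-q_j$, the first term is $|x|^2-|y|^2$. The second term is non-negative and bounded, with bounded gradient. Lemma~\ref{saddle} therefore gives a critical point with $F\ge0$. The equations $\partial F/\partial p_j=0$ and $\partial F/\partial q_j=0$ read
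\begin{equation}\label{euler}
q_{j+1}-q_j=\frac1kH_p(t_j,z_j),\qquad p_j-p_{j-1}=-\frac1kH_q(t_j,z_j).
\end{equation}
Summing them, and substituting the first one in $F$, we get
\begin{gather*}
q_j=a-\frac1k\sum_{i\ge j}H_p(t_i,z_i),\qquad p_j=-\frac1k\sum_{i\le j}H_q(t_i,z_i),\\
\frac1k\sum_{i}\,(H-p\cdot H_p)(t_i,z_i)\ge0 .
\end{gather*}

Let $\gamma_k$ be the piecewise affine path with $\gamma_k(t_j)=z_j$, constant on $[t_{k-1},1]$. Since $H_p$ and $H_q$ are bounded, these paths are bounded and Lipschitz, uniformly in $k$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a path $\gamma=(q,p)$. The three Riemann sums above then converge to integrals along $\gamma$:
$$
q(t)=a-\int_t^1H_p,\qquad p(t)=-\int_0^tH_q,\qquad \int_0^1(H-p\cdot H_p)\ge0 .
$$
Thus $\gamma$ is an orbit with $p(0)=0$, $q(1)=a$ and $\A(\gamma)\ge0$. \qed

\subsection{Cutting off}
The next observation will let us use Hamiltonians whose support is not compact.

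\begin{lem}\label{cut}
Let $H\ge0$ be a Hamiltonian on an open set $W\subset T^*M$, whose flow is defined on $W$ for all $t\in[0,1]$. Let $t_*\in\{0,1\}$, and let $Z\subset W$ meet $\supp H$ in a compact set. There is a compactly supported Hamiltonian $H'\ge0$ on $T^*M$ which has the same orbits with $\gamma(t_*)\in Z$ as $H$, with the same actions.
\end{lem}

The orbits with $\gamma(t_*)\in Z\cap\supp H$ fill a compact subset of $W$. Multiply $H$ by a non-negative function with compact support in $W$, equal to $1$ near this subset. These orbits and their actions do not change. The other points of $Z$ are constant orbits of zero action for both Hamiltonians. \qed

\subsection{The general case}
Embed $M$ as a closed submanifold of some $\R^m$, and let $r\colon U\to M$ be the retraction of a tubular neighborhood. Choose $\chi\ge0$ with compact support in $U$, equal to $1$ on the projection of $\supp H$ to $M$. Define a Hamiltonian $K\ge0$ on $T^*\R^m$ by
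$$
K(t,q,p)=\chi(q)\,H\bigl(t,\,r(q),\,p|_{T_{r(q)}M}\bigr).
$$
Here $K_p$ is bounded and $|K_q|\le C(1+|p|)$, so the flow of $K$ is complete. Apply Lemma~\ref{cut}, with $Z$ the zero section and $t_*=0$, and then \ref{euclid}. This gives an orbit $\gamma$ of $K$ from the zero section to $T^*_a\R^m$, with $\A(\gamma)\ge0$.

In local coordinates $(q',q'')$ on $\R^m$ for which $M=\{q''=0\}$, we have
$$
K(t,q',0,p',p'')=H(t,q',p').
$$
So above $M$ the equations of $K$ give $\dot q''=0$, together with the equations of $H$ for $(q',p')$. As $\gamma$ ends above $M$, it stays above $M$. Restricting its covectors to $TM$, we obtain an orbit of $H$ from the zero section to $T_a^*M$. The action is unchanged, because $p\,dq=p'dq'$ along $\gamma$. Theorem~\ref{thm3} is proved. \qed

\section{From Legendrian isotopies to Hamiltonian flows}\label{sec3}

This section is standard; compare \cite[Theorem 2.6.2]{Ge}.

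\subsection{Extension}
A time-dependent function $h_t$ on $V$ determines the contact vector field $X_t$ such that $\alpha(X_t)=h_t$ and $d\alpha(X_t,\cdot)=-dh_t$ on $\ker\alpha$.

\begin{lem}\label{ext}
For every path $L_t$ of Legendrian embeddings there is a compactly supported $h_t$ whose contact flow satisfies $\phi_t(L_0)=L_t$. If the path is non-negative, one can take $h_t\ge0$.
\end{lem}

As the $\varphi_t$ are embeddings, $\alpha(\dot\varphi_t)$ is a function on the compact submanifold $\bigcup_t\{t\}\times L_t$ of $[0,1]\times V$. A partition of unity extends it to a compactly supported function $h$, which is non-negative if the path is. Differentiating $\varphi_t^*\alpha=0$ in $t$ gives $d\alpha(\dot\varphi_t,\cdot)=-dh_t$ on $TL_t$. Hence $X_t-\dot\varphi_t$ lies in $\ker\alpha$ and is $d\alpha$-orthogonal to $TL_t$. Since $L_t$ is Legendrian, $X_t-\dot\varphi_t$ is tangent to $L_t$, and so $\phi_t(L_0)=L_t$. \qed

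\medskip

The maps $\phi_t$ preserve the coorientation of $\ker\alpha$, so they take positive loops to positive loops. {\em If a component contains a positive loop, it therefore contains one based at any of its members.}

\subsection{Symplectization}\label{symp}
Let $\tau$ be the coordinate on $\R_+=(0,\infty)$, and write $\phi_t^*\alpha=g_t\alpha$. The flow
$$
(\tau,z)\mapsto\bigl(\tau/g_t(z),\,\phi_t(z)\bigr)
$$
on $\R_+\times V$ preserves the form $\tau\alpha$ and maps $\R_+\times L_0$ onto $\R_+\times L_t$. Its velocity $Y_t$ satisfies $\tau\alpha(Y_t)=\tau h_t$, so Cartan's formula gives $i_{Y_t}d(\tau\alpha)=-d(\tau h_t)$. It is thus the Hamiltonian flow of $H=\tau h$, and every orbit $\gamma$ satisfies
\begin{equation}\label{zero}
\int_0^1H(t,\gamma(t))\,dt-\int_\gamma\tau\alpha=0 .
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\begin{prop}\label{front}
Let $L_t$ be a non-negative path in $J^1(N)$ with $L_0=j^10$. Above every point $a\in N$ there is a point of $L_1$ with $u\ge0$.
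\end{prop}

Take $h\ge0$ as in Lemma~\ref{ext}, and $H=\tau h$. Identify $\R_+\times J^1(N)$ with $T^*(N\times\R_+)$ by sending $(\tau,q,p,u)$ to the covector $-\tau p\,dq-u\,d\tau$ at the point $(q,\tau)$. The zero section is then $\R_+\times L_0$, and the Liouville form is
$$
\lambda=\tau\alpha-d(\tau u).
$$
In particular $d\lambda=d(\tau\alpha)$. By \eqref{zero}, the action of an orbit of $H$ is the increase of $\tau u$ along it.

The cotangent fiber $Z=\{q=a,\ \tau=1\}$ meets $\supp H=\R_+\times\supp h$ in a compact set. Lemma~\ref{cut}, with $t_*=1$, and Theorem~\ref{thm3} give an orbit of $H$ from $\R_+\times L_0$ to $Z$ with non-negative action. This orbit ends in $\R_+\times L_1$. Since $u=0$ at its start and $\tau=1$ at its end, its action is the final value of $u$. \qed

\medskip

Suppose now that the component of $j^10$ contains a positive loop $L_t$. We may assume that $L_0=L_1=j^10$. Translate $L_t$ by $-\varepsilon t$ in the $u$ direction. This subtracts $\varepsilon$ from $\alpha(\dot\varphi_t)$, so the path remains positive for small $\varepsilon>0$. But it now ends in $\{u=-\varepsilon\}$, which contradicts Proposition~\ref{front}. \qed

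\section{Proof of Theorem \ref{thm2}}\label{sec5}

\subsection{Paths between fibers}
Suppose that a non-negative path $L_t$ joins the fiber over $x$ to the fiber over $y\neq x$. Lift it to the universal cover of $N$. As $n\ge2$, the fibers are connected, so the lifted path again joins two distinct fibers. We may therefore assume that $N$ itself is not compact.

Choose a function $f$ on $N$ without critical points such that
$$
f(x)>f(y).
$$
For $N=\R^n$, take $f(q)=\langle x-y,q\rangle$. In general, use the classical fact that a connected non-compact manifold carries a function without critical points \cite[Lemma 1.15]{Go}, and compose with a diffeomorphism which sends $x$ and $y$ to suitable points.

Take $h\ge0$ as in Lemma~\ref{ext}, and $H=\tau h$. The map $(\tau,z)\mapsto\tau z$ identifies $\R_+\times ST^*N$ with the complement $W$ of the zero section in $T^*N$, and $\tau\alpha$ with $\lambda$. By \eqref{zero}, every orbit of $H$ has zero action. The graph $Z$ of $df$ lies in $W$ and meets $\supp H$ in a compact set. Let $H'$ be given by Lemma~\ref{cut}, with $t_*=0$.

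Apply Theorem~\ref{thm3} to the Hamiltonian $H'(t,q,p+df(q))$ and the point $y$. The translation $p\mapsto p+df(q)$ pulls $\lambda$ back to $\lambda+df$. It therefore turns the resulting orbit into an orbit $\gamma=(q,p)$ of $H'$, from $Z$ to $T_y^*N$, such that
$$
\A(\gamma)+f(y)-f(q(0))\ge0 .
$$
As $\gamma$ starts on $Z$, it is an orbit of $H$, and $\A(\gamma)=0$. It ends in $W\cap T_y^*N=\R_+\times L_1$, so it starts in $\R_+\times L_0$. This means that $q(0)=x$. We obtain $f(y)\ge f(x)$, contrary to the choice of $f$. This proves {\bf i)}.

\subsection{Loops}
Suppose that the component of a fiber contains a positive loop $L_t$. We may assume that it is based at the fiber over a point $x$. Take a compactly supported flow on $N$ which moves $x$, and let $\psi_s$ be the induced contact flow on $ST^*N$. It maps fibers to fibers. For small $\varepsilon>0$, the path $\psi_{\varepsilon t}(L_t)$ is still positive, and it joins two distinct fibers. This contradicts {\bf i)} and proves {\bf ii)}. \qed

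\begin{rem}
Embeddedness was used only to construct $h$ in Lemma~\ref{ext}. It cannot be dropped, since there are positive loops of Legendrian immersions through $j^10$ \cite[Theorem 3]{CFP}.
\end{rem}

\end{document}
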